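# Pseudointersection and tower numbers of topological Ramsey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the three closing questions of Dobrinen and Navarro Flores for the standard σ-closed order on a topological Ramsey space, almost reduction. Every atomless σ-closed topological Ramsey space $\mathcal R$ satisfies $\mathfrak p_{\mathcal R}\le\mathfrak p$. The analogue of $\mathfrak p=\mathfrak t$ fails. A new Ramsey space has $\mathfrak p_{\mathcal R}=\mathfrak t_{\mathcal R}=\min\{\mathfrak p,\operatorname{add}(\mathcal N)\}$, which can lie strictly between $\omega_1$ and $\mathfrak p$.

## 1. Introduction

A *space* is a closed triple $(\mathcal R,\le,r)$ satisfying Todorcevic's axioms A.1–A.4 [T]. Each *cone* $\mathcal R_X=\{Y:Y\le X\}$ is again a space. A space is *atomless* if every element has two incompatible extensions. Write $Y\preceq X$ if every $Z\le Y$ is compatible with $X$.

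An *admissible order* is a σ-closed quasi-order $\le^*$ with ${\le}\subseteq{\le^*}\subseteq{\preceq}$. These inclusions say that $\le^*$ coarsens $\le$ and has the same separative quotient. The standard choice is Mijares' *almost reduction* [Mi]: $Y\le^*X$ if $\emptyset\ne[a,Y]\subseteq[a,X]$ for some $a$.

A family is *centered* if its finite subfamilies have lower bounds. This notion is the same for $\le$, $\le^*$ and $\preceq$. Following [DN], $\mathfrak p_{\mathcal R}$ is the least size of a centered family with no $\le^*$-lower bound, and $\mathfrak t_{\mathcal R}$ is the least size of a $\le^*$-chain with no lower bound.

**Known results.** For the Ellentuck space these cardinals are $\mathfrak p$ and $\mathfrak t$, which Malliaris and Shelah proved equal [MS]. Dobrinen and Navarro Flores [DN] showed that both equal $\mathfrak p$ for the spaces $\mathcal R_\alpha$, the spaces built from Fraïssé classes, and $\mathrm{FIN}_k^{[\infty]}$. Both equal $\omega_1$ for the higher-dimensional Ellentuck spaces [SZ, K, DN] and for the Carlson–Simpson space (Carlson, see [Ma]). These are computations for particular classes, and [DN, §8] asks what holds in general:

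1. Is $\mathfrak p_{\mathcal R}\le\mathfrak p$ for every space?
2. Can $\mathfrak p_{\mathcal R}$ differ from $\mathfrak t_{\mathcal R}$?
3. Can $\mathfrak p_{\mathcal R}$ differ from both $\omega_1$ and $\mathfrak p$?

**New results.** A *projection* of a cone to the Ellentuck space is a monotone map $\pi:\mathcal R_X\to[\omega]^\omega$ such that for every $Y\le X$ and infinite $C\subseteq\pi(Y)$, some $Z\le Y$ has $\pi(Z)\subseteq C$. Unger and Yung [UY] obtain such projections for a large class of spaces, toward a conjecture of Dobrinen.

**Theorem A.** Let $\mathcal R$ be an atomless space with an admissible order. Either $\mathfrak t_{\mathcal R}=\omega_1$, or there is a map $B\mapsto X_B$ from $[\omega]^\omega$ to $\mathcal R$ such that $X_{B_1},\dots,X_{B_k}$ have a lower bound exactly when $\bigcap B_i$ is infinite. Moreover, $\mathfrak p_{\mathcal R}\le\mathfrak p$ in each of the following cases:

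- (a) $\le^*$ is almost reduction;
- (b) $\le^*$ is arbitrary and some cone projects to the Ellentuck space.

In the next two theorems the order is almost reduction, which is admissible in each example.

**Theorem B.** (a) There is a space with $\mathfrak p_{\mathcal R}=\omega_1$ and $\mathfrak t_{\mathcal R}=\mathfrak p$. (b) There is a space in which every cone has pseudointersection number $\omega$ and uncountable tower number.

**Theorem C.** There is a space in which every cone has pseudointersection and tower number $\min\{\mathfrak p,\operatorname{add}(\mathcal N)\}$. The same holds for every coarser admissible order. Consistently, this value lies strictly between $\omega_1$ and $\mathfrak p$.

Thus all three questions have the answer yes for almost reduction. Question 1 remains open only for other orders on spaces with no projection as in (b).

## 2. Conventions

We use the notation of [T], with $[n,X]=[r_n(X),X]$. For a finite approximation $b$ and for $X\in\mathcal R$, put
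$$T(b)=\{a:a\le_{\rm fin}b'\text{ for some }b'\sqsubseteq b\},\qquad T(X)=\bigcup_nT(r_n(X)).$$
By A.1, A.2 and closedness, $T(b)$ is finite, $e\in T(b)$ implies $T(e)\subseteq T(b)$, and $T(X)$ is a countable tree whose branches are the elements $Y\le X$. The least $n$ with $a\in T(r_n(X))$ is $\operatorname{depth}_X(a)$.

For $a\in T(X)$ and $n=\operatorname{depth}_X(a)$, the remaining axioms say:

- **A.3(a)** $[a,Y]\ne\emptyset$ for all $Y\in[n,X]$.
- **A.3(b)** If $V\in[a,X]$, then some $Y\in[n,X]$ has $[a,Y]\subseteq[a,V]$.
- **A.4** For every 2-coloring of the immediate successors of $a$, there is $Y\in[n,X]$ such that those in $T(Y)$ have one color.

The Abstract Ellentuck Theorem [T] implies that if $O$ is a union of sets of the form $[b,Y]$, then every nonempty $[a,X]$ contains a $V$ with $[a,V]\subseteq O$ or $[a,V]\cap O=\emptyset$.

In our examples, $r_0=\emptyset$ and $\le_{\rm fin}$ is defined by the same clauses as $\le$. Closedness, A.1 and A.2 are then immediate.

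## 3. Proof of Theorem B

### 3.1. Part (a)

An element is a pair $X=(K,z)$. Here $K=\{k_0<k_1<\cdots\}\subseteq\omega$ is a set of *markers*. For each $i\ge k_0$, the label $z(i)\subseteq\{0,1,2,3\}$ has size 1 or 2, and $|z(i)|$ is non-increasing in $i$. Put
$$r_{n+1}(X)=(\{k_0,\dots,k_n\},\ z{\restriction}[k_0,k_n)).$$
Let $Y\le X$ if $K_Y\subseteq K_X$ and $z_Y(i)\subseteq z_X(i)$ for all $i\ge\min K_Y$.

**The axioms.** For $a=\emptyset$, A.3 is trivial and A.4 follows by thinning the markers. Otherwise let $k$ be the last marker of $a$. Continuing $a$ with singleton labels gives A.3(a).

Given $V\in[a,X]$, shrink its labels from $k$ on to singletons. A successor of $a$ in $T(V)$ is now determined by its new marker, so thinning the markers makes these successors monochromatic. Let $Y$ follow $X$ up to $k$ and $V$ from $k$ on. Then $[a,Y]=[a,V]$, which proves A.3(b) and A.4.

**The order.** Both almost reduction and $\preceq$ are equivalent to
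$$K_Y\subseteq^*K_X\quad\text{and}\quad z_Y(i)\subseteq z_X(i)\text{ for almost all }i.$$
This condition clearly suffices for both. If it fails, every nonempty $[a,Y]$ contains an element incompatible with $X$.

**The cardinals.** Along a decreasing sequence, the class of $z$ modulo finite changes at most once. So a chain has a lower bound exactly when its marker sets have a pseudointersection. Hence the order is σ-closed and $\mathfrak t_{\mathcal R}=\mathfrak t=\mathfrak p$.

If $\{(K_n,z_n):n<\omega\}$ is centered, then for each $n$ we have $\bigcap_{j\le n}z_j(i)\ne\emptyset$ for almost all $i$. Diagonalizing the markers and labels gives a lower bound.

Finally, let $(A_\alpha,B_\alpha)_{\alpha<\omega_1}$ be a Hausdorff gap with $A_\alpha\cap B_\alpha=\emptyset$. Let $z_\alpha$ be $\{0,2\}$ on $A_\alpha$, $\{1,3\}$ on $B_\alpha$, and $\{0,1\}$ elsewhere. The elements $(\omega,z_\alpha)$ form a centered family. If $(K,z)$ were a lower bound, $\{i:z(i)\subseteq\{0,2\}\}$ would separate the gap. So $\mathfrak p_{\mathcal R}=\omega_1$. ∎

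### 3.2. Part (b)

An element $X$ consists of vertices $v_0<v_1<\cdots$ in $\omega$ and labels $e_X(v_i,v_j)\in[\omega]^j$ for $i<j$. The approximation $r_n(X)$ is its restriction to the first $n$ vertices. Let $Y\le X$ if the vertices of $Y$ are vertices of $X$ and each label of $Y$ is a subset of the corresponding label of $X$.

**The axioms.** A.3(a) follows by shrinking labels. For A.3(b), continue $r_n(X)$ with sufficiently late vertices of $V$. Choose each new label inside the label of $V$ when both its vertices belong to $V$, and inside that of $X$ otherwise.

For A.4, fix $j$ and a sufficiently late vertex $v$ of $X$. The finite product Ramsey theorem gives $j$-element sets $H_u\subseteq e_X(u,v)$, for the vertices $u$ of $a$, such that all extensions of $a$ by $v$ with labels inside the $H_u$ have one color. Some color occurs for infinitely many $j$. Build $Y$ from the corresponding vertices, with labels inside the $H_u$.

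**The order.** Almost reduction says that the clauses defining $Y\le X$ hold after deleting finitely many vertices of $Y$. This relation is transitive and contained in $\preceq$.

Given $X_0\ge^*X_1\ge^*\cdots$, choose increasing vertices $v_n$ of $X_n$. Take $v_n$ so late that, for all $l\le n$, it has index at least $n$ in $X_l$ and the clauses for $X_n\le X_l$ hold from $v_n$ on. Choosing $e(v_i,v_j)\subseteq e_{X_i}(v_i,v_j)$ gives a lower bound. So all towers are uncountable.

**A countable centered family.** Given $X$, choose $X',X''\le X$ with the same vertices and with corresponding labels disjoint. Partition these vertices into infinite sets $C_k$, $k<\omega$. Let $X_n$ use the labels of $X'$ on pairs inside a single $C_k$ with $k\ge n$, and those of $X''$ on all other pairs.

The elements $X',X_0,\dots,X_n$ have a lower bound with vertex set $C_n$. But every $Z\le X',X_0$ has its vertices in a single $C_k$, and is then incompatible with $X_{k+1}$. So $\{X'\}\cup\{X_n:n<\omega\}$ has no $\preceq$-lower bound. ∎

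## 4. A Ramsey space of strategies: proof of Theorem C

### 4.1. The space

A *letter* at position $i$ is a set $x\subseteq[2^i,2^{i+1})$, with weight $\|x\|=2^{-i}|x|$. We identify infinite sequences of letters with their unions. Those whose weights tend to $0$ form the density zero ideal $\mathcal Z$. By a theorem of Fremlin (see [HH]), the least size of a $\subseteq^*$-unbounded subfamily of $\mathcal Z$ is $\operatorname{add}(\mathcal N)$.

Let $\Sigma_k$ be the finite set of words of length $k$. Put $\varepsilon_0=1$ and $\varepsilon_k=\varepsilon_{k-1}/|\Sigma_k|$. Write $u\trianglelefteq w$ if $w$ extends $u$ and all the new letters have weight at most $\varepsilon_{|u|}$. This is a partial order.

A *block* from $k$ to $l>k$ is a map $f:\Sigma_k\to\Sigma_l$ with $u\trianglelefteq f(u)$ for all $u$. An element of our space is a sequence $X=(f_n)_{n<\omega}$, where $f_n$ is a block from $k_n$ to $k_{n+1}$. Its markers are $K_X=\{k_n:n<\omega\}$, and $r_{n+1}(X)=(k_0;f_0,\dots,f_{n-1})$. Its *core* is
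$$c_X(i)=\bigcap_{u\in\Sigma_{k_n}}f_n(u)(i)\qquad(k_n\le i<k_{n+1}),$$
with $c_X(i)=\emptyset$ for $i<k_0$. We have $\|c_X(i)\|\le\varepsilon_{k_n}$ for $i\ge k_n$, so $c_X\in\mathcal Z$.

A block $g$ is *allowed by* $X$ if it goes from some $k_m$ to some $k_{n+1}$ and, for every $u$:

- (i) $f_m(u)\trianglelefteq g(u)$;
- (ii) $g(u)\in\operatorname{ran}f_n$;
- (iii) $g(u)(i)\supseteq c_X(i)$ for $k_m\le i<k_{n+1}$.

Let $Y\le X$ if every block of $Y$ is allowed by $X$. In that case $c_Y\supseteq c_X$ from $\min K_Y$ on, and every block allowed by $Y$ is allowed by $X$. So $\le$ is a quasi-order.

We use two kinds of allowed blocks. First, the compositions $f_n\circ\dots\circ f_m$ are allowed. For infinite $K\subseteq K_X$ they give an element $X|K\le X$ with marker set $K$, and $X|K$ is monotone in $K$.

Second, if $f$ ends at $l$ and $f'$ starts at $k'\ge l$, put
$$\langle f,S,f'\rangle(u)=f'\big(f(u)^\frown S{\restriction}[l,k')\big).$$
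For $m<n$, the block $\langle f_m,S,f_n\rangle$ is allowed by $X$ provided that on $[k_{m+1},k_n)$ the sequence $S$ contains $c_X$ and has weights at most $\varepsilon_{k_{m+1}}$.

Axiom A.3 follows by splicing at the last marker of $a$, and A.4 for $a=\emptyset$ follows by passing to some $X|K$. The other cases of A.4 need a lemma.

**Lemma 1.** Let $S_u$ be finitely many posets with least elements, each partitioned into finite levels $S_u(n)$, $n\ge1$. Suppose every member of $S_u(n)$ lies below a member of $S_u(n+1)$. For every 2-coloring of $\bigcup_n\prod_uS_u(n)$ there are $t_u\in S_u$ and a color with the following property. For any finite sets $F_u$ of elements above $t_u$, there are arbitrarily large $n$ and sets $E_u\subseteq S_u(n)$ such that $\prod_uE_u$ has that color and each member of $F_u$ lies below a member of $E_u$.

*Proof.* For binary trees this is the dense-matrix form of the Halpern–Läuchli theorem for level products [HL; T, Chapter 3]. We reduce to that case.

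List $S_u$ as $s_0,s_1,\dots$, with every element repeated infinitely often. Define $\phi_u:2^{<\omega}\to S_u$ as follows. Let $\phi_u(\emptyset)$ be the least element and $\phi_u(\sigma0)=\phi_u(\sigma)$. Let $\phi_u(\sigma1)=s_{|\sigma|}$ if this lies above $\phi_u(\sigma)$, and $\phi_u(\sigma1)=\phi_u(\sigma)$ otherwise. Then $\phi_u$ is monotone and maps the extensions of $\sigma$ onto the elements above $\phi_u(\sigma)$.

For each $m$ choose $n_m\ge m$ and elements $\psi_u(\sigma)\in S_u(n_m)$ above $\phi_u(\sigma)$, for all $u$ and $\sigma\in2^m$. Pull the coloring back by the maps $\psi_u$. If the nodes $\sigma_u$ work for the binary trees, then $t_u=\phi_u(\sigma_u)$ work. ∎

**Lemma 2.** Axiom A.4 holds.

*Proof.* By splicing, it suffices to treat a coloring of the blocks allowed by $X=(f_n)$ that start at $k_0$. We find $Y\le X$, with first marker $k_0$, that allows only one color.

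For $u\in\Sigma_{k_0}$, let $S_u(n)$ consist of the words $v\in\Sigma_{k_n}$ with $f_0(u)\trianglelefteq v$ that contain $c_X$ on $[k_0,k_n)$. Order $S_u$ by $\trianglelefteq$. Note that $f_n$ maps $S_u(n)$ into $S_u(n+1)$. Give $(v_u)\in\prod_uS_u(n)$ the color of the allowed block $u\mapsto f_n(v_u)$. Apply Lemma 1, and call the resulting color red.

We define $Y=(g_p)$. Choose a red tuple $(v_u)$ at some level $n$ with $t_u\trianglelefteq v_u$, and put $g_0(u)=f_n(v_u)$.

If $g_{p-1}$ ends at $k_j$, take red sets $E_u$ at a level $n>j$ for
$$F_u=\{f_j(w):w\in S_u(j),\ t_u\trianglelefteq w\}.$$
For each such $w$, put $g_p(w)=f_n(v)$, where $v\in E_u$ and $f_j(w)\trianglelefteq v$. For the other $w\in\Sigma_{k_j}$, put $g_p(w)=f_n\circ\dots\circ f_j(w)$. Each $g_p$ is allowed by $X$.

Let $h$ be allowed by $Y$, start at $k_0$, and end where $g_p$ ends. If $p=0$, then $h=g_0$ is red. Otherwise (ii) gives $h(u)=g_p(w)$, where $w=h(u){\restriction}k_j$. By (i) and (iii), $t_u\trianglelefteq g_0(u)\trianglelefteq w$ and $w\in S_u(j)$. So $h(u)\in f_n[E_u]$ for every $u$, and $h$ is red. ∎

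### 4.2. The lower bound

By splicing, $Y$ is an almost reduction of $X$ exactly when all but finitely many blocks of $Y$ are allowed by $X$. This relation $\le^*$ is transitive and contained in $\preceq$. The next lemma shows in particular that it is σ-closed.

**Lemma 3.** Every centered family $\mathcal F$ of size less than $\min\{\mathfrak p,\operatorname{add}(\mathcal N)\}$ has a $\le^*$-lower bound.

*Proof.* Choose $S\in\mathcal Z$ almost containing $c_X$ for every $X\in\mathcal F$. Consider triples $(a,f,F)$, where $a$ is an approximation with last marker $k$, $f$ is a block from $k$ to some $l$, and $F\subseteq\mathcal F$ is finite and nonempty. For each $X\in F$ we require:

- $f$ is allowed by $X$;
- for all $i\ge l$, $c_X(i)\subseteq S(i)$ and $\|S(i)\|\le\varepsilon_{k^+}$, where $k^+$ is the next marker of $X$ after $k$.

Any sufficiently long block from $k$ allowed by a common lower bound of $F$ meets these requirements.

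Let $(a',f',F')$ extend $(a,f,F)$ if $a\sqsubseteq a'$, $F\subseteq F'$, and the new blocks of $a'$ are allowed by all members of $F$. Triples with the same $(a,f)$ form a centered set, so this poset is σ-centered.

Given $(a,f,F)$ and $X'\in\mathcal F$, take a $\le$-lower bound $Z$ of $F\cup\{X'\}$ and a block $f'$ of $Z$ starting beyond $l$. The requirements ensure that $g=\langle f,S,f'\rangle$ is allowed by every member of $F$. For a sufficiently long block $f''$ allowed by $Z$ and starting where $f'$ ends, $(a^\frown g,f'',F\cup\{X'\})$ is an extension.

By Bell's theorem [Be], Martin's Axiom holds for σ-centered posets and fewer than $\mathfrak p$ dense sets. So some filter includes every member of $\mathcal F$ in its third coordinates and has arbitrarily long first coordinates. The union of the first coordinates is the required bound. ∎

If $\mathcal F$ lies in a cone, the bound can be shrunk into that cone.

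### 4.3. The upper bound

We first show:
$$Y\preceq X\quad\Longrightarrow\quad K_Y\subseteq^*K_X\ \text{ and }\ c_X\subseteq^*c_Y.\tag{1}$$
If $K_Y\setminus K_X$ is infinite, then $Y|(K_Y\setminus K_X)$ is incompatible with $X$. Suppose instead that $c_X(i)\not\subseteq c_Y(i)$ for infinitely many $i$. Build $Z\le Y$ from blocks $\langle f,c_Y,f'\rangle$, each with such an $i$ in its middle part. By (i), every block allowed by $Z$ violates (iii) for $X$. This proves (1).

Now fix $X=(f_n)$. We construct chains below $X$ with no $\preceq$-lower bound. If $(K_\alpha)$ is a tower in $K_X$, then by (1) the sequence $(X|K_\alpha)$ is such a chain. It can be taken of length $\mathfrak t=\mathfrak p$.

It remains to treat the case $\kappa=\operatorname{add}(\mathcal N)<\mathfrak p$. Then $\kappa<\mathfrak b$. For $k_n\le i<k_{n+1}$ put $H(i)=\bigcup_uf_n(u)(i)$. The choice of the $\varepsilon_k$ gives $H\in\mathcal Z$. Take a $\subseteq^*$-increasing unbounded sequence $(N_\alpha)_{\alpha<\kappa}$ in $\mathcal Z$ with $H\subseteq N_\alpha$.

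Since $\kappa<\mathfrak b$, after finite changes there is a single sequence $\rho(i)\to0$ with $\|N_\alpha(i)\|\le\rho(i)$ for all $\alpha,i$. There are also functions $1\le h_\alpha\le h$ in $\omega^\omega$ with $h_\alpha<^*h_\beta$ for $\alpha<\beta<\kappa$. Choose integers $p_j$, and write $l_j=k_{p_j}$, so that
$$p_{j+1}>p_j+2h(j),\qquad \rho(i)\le\varepsilon_{l_j}\ \text{ for }i\ge l_{j+1}.$$
For some residue class $Q$ modulo 3, the restrictions of the $N_\alpha$ to the positions in $\bigcup_{j\in Q}[l_{j+2},l_{j+3})$ are still unbounded.

Define $X_\alpha$ as follows. For each $j\in Q$ it has a group of markers
$$\{k_n:\ p_j+h_\alpha(j)\le n\le p_j+2h(j)-h_\alpha(j)\},$$
joined by the blocks of $X$. The last marker $k_m$ of this group is joined to the first marker $k_{n+1}$ of the next group by $\langle f_m,S,f_n\rangle$. Here $S$ equals $c_X$ below $l_{j+2}$ and $N_\alpha$ from $l_{j+2}$ on. Since $k_{m+1}\le l_{j+1}$, this block is allowed by $X$. So $X_\alpha\le X$.

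The core of $X_\alpha$ is contained in $N_\alpha$. It equals $c_X$ from the start of the $j$-th group up to $l_{j+2}$, and equals $N_\alpha$ on $[l_{j+2},l_{j+3})$.

Let $\alpha<\beta$. For large $j$, the $j$-th group of $X_\beta$ lies strictly inside that of $X_\alpha$ at both ends. So in each late joining block $\langle f,S,f'\rangle$ of $X_\beta$, both $f$ and $f'$ are blocks of $X_\alpha$, and $S$ contains $c_{X_\alpha}$ between them. Hence $X_\beta\le^*X_\alpha$. The cores are unbounded in $\mathcal Z$, so by (1) this chain has no $\preceq$-lower bound.

Together with Lemma 3, this computes both cardinals for every admissible order containing almost reduction.

### 4.4. Consistency

The consistency of $\omega_1<\operatorname{add}(\mathcal N)<\mathfrak p$ is standard. Over GCH, iterate with finite support for $\omega_3$ steps, with bookkeeping for all σ-centered posets of size at most $\omega_2$ and all ccc posets of size at most $\omega_1$. This forces $\mathrm{MA}_{\omega_1}$ and $\mathfrak p=\omega_3$. Every iterand is σ-centered or of size less than $\omega_2$, so the preservation theorems of [JS, Br] give $\operatorname{add}(\mathcal N)\le\omega_2$. Thus $\operatorname{add}(\mathcal N)=\omega_2$. ∎

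## 5. Normal cones and a rank

We turn to Theorem A. Fix an atomless space $\mathcal R$ with an admissible order. We use the usual fusion argument in the following form.

**Lemma 4 (fusion).** Let $W\in\mathcal R$ and $n<\omega$. For each $a$, let $\mathcal E_a$ be a finite family of subsets of $\mathcal R$. There is $W'\in[n,W]$ such that, for every $a\in T(W')$ of depth at least $n$ and every $E\in\mathcal E_a$, either $E\cap[a,W']=\emptyset$, or $[a,W']\subseteq[a,V]$ for some $V\in E\cap[a,W]$.

*Proof.* At stage $m\ge n$, go through the finitely many pairs $(a,E)$ such that $a$ has depth $m$ in the current element $B$. If there is $V\in E\cap[a,B]$, use A.3(b) to shrink $B$ within $[m,B]$ so that $[a,B]\subseteq[a,V]$. The sequence converges, and its limit is below every term. ∎

Say that $Y$ *decides* $Z$ if $Y\preceq Z$ or $Y$ is incompatible with $Z$. By σ-closure, any countably many elements are decided by some extension of a given element.

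**Lemma 5.** Below every element there is an $A$ such that, for all $W\le A$ and $a\in T(W)$:

- **(N1)** if $Z\preceq W$, then some $V\in[a,W]$ satisfies $V\preceq Z$;
- **(N2)** if $[a,W]\subseteq[a,V]$, then $W\preceq V$.

We call such an $A$ *normal*. Extensions of normal elements are normal.

*Proof.* Call $V$ *$a$-bad* if some $Z$ is decided by no member of $[a,V]$. Apply Lemma 4 with $n=0$ to the sets of $a$-bad elements, obtaining $B$. Whenever the second alternative holds for $a$, fix $Z_a$ decided by no member of $[a,B]$. Let $A\le B$ decide all the $Z_a$. Then none of these $a$ lies in $T(A)$. So for $a\in T(A)$, no member of $[a,A]$ is $a$-bad.

For (N1), we may assume $Z\le W$. Choose $c\sqsubset Z$ with $m=\operatorname{depth}_W(c)\ge\operatorname{depth}_W(a)$. By A.3(b) and the previous paragraph, there is $W'\in[m,W]$ that decides $Z$ and satisfies $[c,W']\subseteq[c,Z]$. Since $[c,W']\ne\emptyset$, we have $W'\preceq Z$. Take any $V\in[a,W']$.

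For (N2), let $Z\le W$. By (N1), some member of $[a,W]\subseteq[a,V]$ is $\preceq Z$. So $Z$ is compatible with $V$. ∎

In the rest of this section and in §§6–7, we work below a fixed normal $A$.

A *condition* is a pair $p=(n_p,W_p)$ with $W_p\le A$. Its *top* is $W_p$, its *stem* is $r_{n_p}(W_p)$, and $[p]=[n_p,W_p]$. Put $q\le p$ if $n_q\ge n_p$ and $W_q\in[p]$. This is the Mathias poset of the cone. A tuple of conditions is *centered* if its tops have a common lower bound.

A downward closed set $D$ of pairs of elements is *dense below* $(U,U')$ if the following holds: whenever $(p,q)$ is centered, $W_p\le U$ and $W_q\le U'$, the set $D\cap([p]\times[q])$ contains a compatible pair.

For $d\in T(A)$, define $D_\gamma(d)$ by recursion on the ordinal $\gamma$, writing $D_{<\gamma}(d)=\bigcup_{\beta<\gamma}D_\beta(d)$. Put $(U,U')\in D_\gamma(d)$ if either

- $d\notin T(U)\cap T(U')$, or
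- $D_{<\gamma}(d')$ is dense below $(U,U')$ for every immediate successor $d'$ of $d$ in $T(A)$.

These sets are downward closed and increase with $\gamma$. They therefore stabilize at sets $D_\infty(d)$.

Call $A$ **wild** if $D_\infty(\emptyset)$ contains a compatible pair, and **tame** otherwise.

## 6. Wild cones contain short towers

**Proposition 6.** If $A$ is wild, then $\mathfrak t_{\mathcal R}=\omega_1$.

The proof is an induction in the style of Hausdorff's gap construction. At each stage we carry out countably many fusions whose limits must have a common lower bound. The following device coordinates them.

### 6.1. Diagrams

A *diagram* $\mathbf W=(W_t)$ is a family of elements indexed by a finite rooted tree, with $W_s\le W_t$ whenever $s$ is the parent of $t$. We also call the entry at the root the *root*.

A number $n$ determines a number $n_t$ at each vertex. At the root it is $n$. If $s$ is the parent of $t$, then
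$$n_t=\operatorname{depth}_{W_t}(r_{n_s}(W_s)).$$
Each $n_t$ is non-decreasing in $n$ and tends to infinity. We call $r_{n_t}(W_t)$ the stem at $t$. Write $\mathbf W'\le_n\mathbf W$ if $\mathbf W'$ is a diagram on the same tree and $W'_t\in[n_t,W_t]$ for all $t$. This leaves the stems unchanged.

**Lemma 7.**

(a) Let $t$ be a vertex of $\mathbf W$, let $n<\omega$, and let $Z$ be $\preceq$ the root. There is $\widetilde W\in[n_t,W_t]$ with $\widetilde W\preceq Z$ such that every member of $[n_t,\widetilde W]$ is the $t$-entry of some $\mathbf W'\le_n\mathbf W$.

(b) Let $\mathbf B,\mathbf W$ be diagrams, let $D$ be dense below $(B_x,W_t)$, and let $Z$ be $\preceq$ both roots. For any $m,n$ there are $\mathbf B'\le_m\mathbf B$ and $\mathbf W'\le_n\mathbf W$ such that $(B'_x,W'_t)\in D$, and the two new roots and $Z$ have a common lower bound.

*Proof.* (a) Let $t_0,\dots,t_l=t$ be the path from the root, and let $b_i$ be the stem at $t_i$. By (N1), choose $V_0\in[b_0,W_{t_0}]$ with $V_0\preceq Z$. By A.3(b), successively choose $V_{i+1}\in[b_{i+1},W_{t_{i+1}}]$ with $[b_i,V_{i+1}]\subseteq[b_i,V_i]$. Put $\widetilde W=V_l$. By (N2), $\widetilde W\preceq Z$.

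Given $W'_t\in[b_l,V_l]$, go back along the path using A.3(a), choosing
$$W'_{t_i}\in[b_i,W'_{t_{i+1}}]\subseteq[b_i,V_i].$$
Leave the other entries unchanged.

(b) Apply (a) twice to obtain $\widetilde B\preceq Z$ and then $\widetilde W\preceq\widetilde B$. Choose a compatible pair $(B',W')\in D$ in $[m_x,\widetilde B]\times[n_t,\widetilde W]$. By (N1) we may assume $B'\preceq W'$. Extend $B'$ to a diagram $\mathbf B'$. By (N1) again, shrink $W'$, keeping its stem, to be $\preceq$ the root of $\mathbf B'$. Then extend it to $\mathbf W'$. ∎

### 6.2. The construction

Fix $A^*\le A$ with $(A^*,A^*)\in D_\infty(\emptyset)$. For $\alpha<\omega_1$ we construct:

- a continuous increasing chain of countable models $M_\alpha$, elementary in a large $H_\chi$ and containing $\mathcal R,A,A^*$;
- a continuous increasing chain of $M_\alpha$-generic filters $g_\alpha\subseteq M_\alpha$ for $(\mathcal R_A,\preceq)$, with $A^*\in g_0$;
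- elements $X_\alpha\le A^*$ and $Z_\alpha$ of $g_{\alpha+1}$, where $Z_\alpha$ is a $\le^*$-lower bound of $g_\alpha\cup\{X_\alpha\}$.

A *task* is a triple $\theta=(D,U,U')$ with $D$ dense below $(U,U')$. An element $Y$ *settles $\xi$ for $\theta$* if either $X_\xi\not\le U$, or there is $W\in M_\xi$ with $X_\xi\le W$ and $(W,Y)\in D$. This property passes to extensions of $Y$.

A *request at level $\gamma$* is a triple $(\mathbf W,n,\Theta)\in M_\gamma$. Here $\mathbf W$ is a diagram with root in $g_\gamma$, and $\Theta$ is a finite set of pairs $(t,\theta)$, where $\theta=(D,U,U')$ is a task with $W_t\le U'$.

To *advance* the request to $\eta\ge\gamma$ is to find $\mathbf W'\le_n\mathbf W$ in $M_\eta$, with root in $g_\eta$, such that $W'_t$ settles every $\xi\in[\gamma,\eta)$ for $\theta$ whenever $(t,\theta)\in\Theta$. We maintain:

> $(H_\eta)$, for non-limit $\eta$: every request at a level $\gamma\le\eta$ can be advanced to $\eta$.

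The case $\gamma=\eta$ is trivial, so $(H_0)$ holds.

**Stage $\beta$.** Suppose $M_\beta$ and $g_\beta$ are given. Enumerate in order type $\omega$ the requests at levels at most $\beta$, the tasks $\theta_k\in M_\beta$, and the elements $Y_k\in g_\beta$. If $\beta$ is a limit, omit the requests at level $\beta$. Each of those is also a request at a lower level, and advancing it from there suffices.

We run $\omega$ steps, maintaining a growing request $(\mathbf B,m,\Theta^*)$ at a level $\eta_k\le\beta$. Initially $\mathbf B$ has one vertex $x$, with $B_x=A^*$, $m=0$, $\Theta^*=\emptyset$ and $\eta_0=0$. Let $(\mathbf W,n,\Theta)$ be the $k$-th request. Step $k$ has four parts.

1. Choose a non-limit $\eta_{k+1}\le\beta$, at least as large as the levels of both requests, with $\theta_k\in M_{\eta_{k+1}}$ and $Y_k\in g_{\eta_{k+1}}$. Arrange that $\sup_k\eta_k=\beta$. Advance both requests to $\eta_{k+1}$.

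2. Treat each $(t,(D,U,U'))\in\Theta$ in turn. If $B_x\not\le U$, increase $m$ until the stem at $x$ is outside $T(U)$. If $B_x\le U$, shrink both diagrams by Lemma 7(b) so that $(B_x,W_t)\in D$. By genericity, this can be done in $M_{\eta_{k+1}}$ with both roots in $g_{\eta_{k+1}}$.

3. Write $\theta_k=(D,U,U')$. If $B_x\le U'$, add $(x,\theta_k)$ to $\Theta^*$. Otherwise increase $m$ until the stem at $x$ is outside $T(U')$.

4. By genericity, choose an element of $g_{\eta_{k+1}}$ that is $\le Y_k$ and $\le$ both roots. Use it as a new root joining the two diagrams. The result is the new $\mathbf B$. Add $\Theta$ to $\Theta^*$, and choose the new $m$ so large that all the old stems become longer.

At every vertex the entries converge, and the inequalities of the diagrams pass to the limits. Let $X_\beta$ be the limit at $x$. The limits at the successive roots form a decreasing sequence. Let $Z_\beta\le A$ be a $\le^*$-lower bound for it. Then $Z_\beta$ is $\le^*$ every limit entry and every $Y_k$.

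Choose $M_{\beta+1}$ containing $M_\beta$ and all these objects, and choose $g_{\beta+1}\ni Z_\beta$. Then $g_\beta\subseteq g_{\beta+1}$.

The limit of the $k$-th request advances it to $\beta+1$. Its ordinals $\xi<\beta$ are settled in part 1 of step $k$ and of the later steps, and $\beta$ is settled in part 2. So $(H_{\beta+1})$ holds.

Parts 1 and 3 also give the following.

> $(*)$ Let $\beta$ be a limit and let $(D,U,U')\in M_\beta$ be a task with $X_\beta\le U'$. For all sufficiently large $\xi<\beta$ with $X_\xi\le U$, there is $(W,W')\in D$ with $X_\xi\le W\in M_\xi$ and $X_\beta\le W'\in M_\beta$.

### 6.3. There is no lower bound

**Claim.** In no extension preserving $\omega_1$ is there a common branch of stationarily many of the trees $T(X_\alpha)$.

*Proof.* Suppose $V$ is a branch of $T(X_\alpha)$ for all $\alpha$ in a stationary set $S$ of limit ordinals. Call $W\in\mathcal R_A\cap\bigcup_\alpha M_\alpha$ *popular* if $X_\alpha\le W$ for stationarily many $\alpha\in S$. By Fodor's lemma, after removing a nonstationary set from $S$, we may assume that whenever $\alpha\in S$ and $X_\alpha\le W\in\mathcal R_A\cap M_\alpha$, the element $W$ is popular.

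Choose popular $U,U'$ and $d\sqsubset V$ with $(U,U')\in D_\gamma(d)$ and $\gamma$ as small as possible. This is possible because $A^*$ is popular. Let $d'$ be the successor of $d$ on $V$. Since $d\in T(U)\cap T(U')$, the triple $(D_{<\gamma}(d'),U,U')$ is a task. It is definable from $U,U',d,d'$, so it belongs to all late models $M_\beta$.

Choose such a $\beta\in S$ that satisfies $X_\beta\le U'$ and is a limit of ordinals $\xi\in S$ with $X_\xi\le U$. Then $(*)$ gives a pair of popular elements in $D_{<\gamma}(d')$, contradicting the choice of $\gamma$. ∎

Suppose that $Y\le A$ and $Y\preceq X_\alpha$ for all $\alpha$. Force with the conditions below $(0,Y)$.

This forcing preserves $\omega_1$. Indeed, given $(n,W)$ and a name $\dot F:\omega\to\omega_1$, apply Lemma 4 to the sets
$$\{V:(|a|,V)\text{ forces a value for }\dot F(j)\},\qquad j\le|a|,$$
obtaining $W'$. Any extension of $(n,W')$ that forces a value for $\dot F(j)$ and has a long enough stem lies below one of the countably many conditions selected for $j$. So $(n,W')$ forces the range of $\dot F$ into a countable set.

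Let $T^*$ be the union of the sets $T(b)$ over the stems $b$ in the generic filter. By A.3(a) and genericity, it is a tree without terminal nodes.

Fix $\alpha$ and a condition $p$. There is $V\le W_p,X_\alpha$. Apply A.3(b) to a long initial segment $c$ of $V$. This gives $q\le p$ with $c\in T(r_{n_q}(W_q))$ and $[c,W_q]\subseteq[c,X_\alpha]$. So in the extension, for every $\alpha$ there is $c\in T^*$ all of whose extensions in $T^*$ lie in $T(X_\alpha)$.

One $c$ works for stationarily many $\alpha$. A branch of $T^*$ through $c$ contradicts the Claim.

Hence the $\le^*$-decreasing sequence $(Z_\alpha)_{\alpha<\omega_1}$ has no lower bound. This proves Proposition 6. ∎

## 7. Tame cones

A *$k$-link system* is a set $\mathcal L$ of pairs $(\bar p,d)$, where $\bar p$ is a centered $k$-tuple of conditions and $d\in T(A)$, such that:

- **(L1)** if $(\bar p,d)\in\mathcal L$, then $d\in T(b)$ for the stem $b$ of each $p_i$;
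- **(L2)** if $(\bar p,d)\in\mathcal L$ and $\bar q\le\bar p$ is centered, then $(\bar q,d)\in\mathcal L$;
- **(L3)** if $(\bar p,d)\in\mathcal L$, then $(\bar q,d')\in\mathcal L$ for some $\bar q\le\bar p$ and some immediate successor $d'$ of $d$;
- **(L4)** $(\bar p,\emptyset)\in\mathcal L$ for every centered $\bar p$.

Such a system lets us build a common extension of $k$ elements while the elements themselves are still being built.

**Proposition 8.** If $A$ is tame, there is a $k$-link system $\mathcal L_k$ for every $k\ge2$.

*Proof.* **The case $k=2$.** For centered $(p,q)$, put $((p,q),d)\in\mathcal L_2$ if the conclusion of (L1) holds and no compatible pair in $[p]\times[q]$ belongs to $D_\infty(d)$. Then (L2) is clear, and (L4) is tameness.

For (L3), note that $(W_p,W_q)\notin D_\infty(d)$. So there are a successor $d'$ of $d$ and a centered pair $(p_0,q_0)$, with tops below $W_p$ and $W_q$ respectively, such that no compatible pair in $[p_0]\times[q_0]$ lies in $D_\infty(d')$. In particular, $d'$ belongs to the trees of both tops.

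Lengthen the stems $b,c$ of $p_0,q_0$ so that $d'\in T(b)\cap T(c)$, $\operatorname{depth}_{W_p}(b)\ge n_p$ and $\operatorname{depth}_{W_q}(c)\ge n_q$. By (N1), assume $W_{p_0}\preceq W_{q_0}$. Axiom A.3(b) gives $p'\le p$ with $n_{p'}=\operatorname{depth}_{W_p}(b)$ and $[b,W_{p'}]\subseteq[p_0]$. By (N2), $W_{p'}\preceq W_{q_0}$. Now shrink the top of $q_0$ to be $\preceq W_{p'}$, and obtain $q'\le q$ in the same way. Then $(p',q')$ is centered.

Let $(W,W')\in[p']\times[q']$ be compatible. By (N1) there is a compatible pair in
$$[b,W]\times[c,W']\subseteq[p_0]\times[q_0].$$
Since $D_\infty(d')$ is downward closed, $(W,W')\notin D_\infty(d')$. So $((p',q'),d')\in\mathcal L_2$.

**From $k$ to $k+1$.** For a centered tuple $(p_0,\dots,p_k)$, put $((p_0,\dots,p_k),d)\in\mathcal L_{k+1}$ if there is a condition $s$, with stem $e$, such that
$$((p_0,p_1),e)\in\mathcal L_2,\qquad[e,W_{p_0}]\subseteq[s],\qquad((s,p_2,\dots,p_k),d)\in\mathcal L_k.$$
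Property (L1) holds because $d\in T(e)$. For (L2) the same $s$ works, since $W_{p_0}\preceq W_s$ by (N2). For (L4) take $s=(0,A)$.

For (L3), write $p_0=(n,W)$. By (N1), assume $W\preceq W_{p_i}$ for all $i$. Let $E$ be the set of conditions $s'$ for which there are $p'_i\le p_i$ ($2\le i\le k$) and an immediate successor $d'$ of $d$ with
$$W_{s'}\preceq W_{p'_i}\text{ for all such }i,\qquad((s',p'_2,\dots,p'_k),d')\in\mathcal L_k.$$
The set $E$ is downward closed. By (L2) and (L3) for $\mathcal L_k$, together with (N1), every $(m,V)$ with $V\in[e,W]$ and $m\ge|e|$ has an extension in $E$.

Put $O=\bigcup_{s'\in E}[s']$. By the Abstract Ellentuck Theorem, whenever $a\sqsupseteq e$ and $V\in[a,W]$, some $V'\in[a,V]$ has $[a,V']\subseteq O$. Apply Lemma 4 to $(n,W)$ and the sets
$$\{V:[a,V]\subseteq O\},\qquad\{V:(|a|,V)\in E\},$$
obtaining $W'$.

Starting from $(((n,W'),p_1),e)$, apply (L3) for $\mathcal L_2$ repeatedly. This gives $((q_0^j,q_1^j),e_j)\in\mathcal L_2$ with the conditions decreasing and the $e_j$ converging to some $V\in[e,W']$.

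For large $j$, the first family in the fusion gives $V\in[e_j,W']\subseteq O$. Hence $(|e_j|,V)\in E$ for all large $j$. For such a $j$, the second family gives $s'\in E$ with stem $e_j$ and $[e_j,W']\subseteq[s']$.

Let $p'_i$ and $d'$ witness $s'\in E$. By (N2), $W'\preceq W_{s'}$, so $(q_0^j,q_1^j,p'_2,\dots,p'_k)$ is centered. The condition $s'$ shows that this tuple, together with $d'$, belongs to $\mathcal L_{k+1}$. ∎

## 8. Proof of Theorem A

A *gauge* on a cone is a monotone map $\delta$ into $[\omega]^\omega$ such that, for every $X$ in the cone and every $C\subseteq\omega$, some $Y\le X$ has $\delta(Y)\subseteq C$ or $\delta(Y)\cap C=\emptyset$. Every projection is a gauge.

**Lemma 9.** Some cone carries a gauge.

*Proof.* Fix $X_0$ and enumerate $T(X_0)$. Shrink successively, removing each node from the tree whenever this is possible. Let $A\le X_0$ be a $\le^*$-lower bound of the sequence. Each $a\in T(A)$ then either lies in $T(X)$ for all $X\le A$, or is *avoidable*: every $X\le A$ has an extension $Y$ with $a\notin T(Y)$.

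Every $X\le A$ has an avoidable initial segment. Otherwise $X$ would be below every element of the cone, contradicting atomlessness.

Let $F$ be the set of minimal avoidable nodes, and put $\delta(X)=F\cap T(X)$. This set is always nonempty. It is therefore infinite, since any finitely many of its nodes can be avoided. Identify $F$ with $\omega$. For $C\subseteq F$, apply the Abstract Ellentuck Theorem to the set of elements with an initial segment in $C$. This gives the required $Y$. ∎

**Lemma 10.** A cone with a gauge $\delta$ contains a normal $A$ such that:

- (a) for $X\le A$, the set $\delta(X)\cap n$ depends only on $r_n(X)$;
- (b) every condition $p$ below $A$ *skips*: there is $N(p)$ such that, for every $m$, some $V\in[p]$ has $\delta(V)\cap[N(p),m)=\emptyset$.

*Proof.* Start below a normal element. Apply Lemma 4 with $n=0$ to the sets $\{V:i\notin\delta(V)\}$ for $i<|a|$, and to the set $\{V:(|a|,V)\text{ does not skip}\}$. Call the result $B$. By monotonicity, (a) holds below $B$.

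Consider the countably many $a$ for which the last set satisfies the second alternative of Lemma 4. For each such $a$ and each $N$, there is $m$ such that $\delta(V)$ meets $[N,m)$ for all $V\in[a,B]$. So we can partition $\omega$ into intervals such that, for each such $a$, every $\delta(V)$ with $V\in[a,B]$ meets almost all the intervals.

Choose $A\le B$ with $\delta(A)$ missing all the even intervals or all the odd intervals. None of these $a$ lies in $T(A)$, which proves (b). ∎

Fix a gauge $\delta$, taking it to be the projection in case (b) of Theorem A. Let $A$ be as in Lemma 10. If $A$ is wild, Proposition 6 gives $\mathfrak p_{\mathcal R}\le\mathfrak t_{\mathcal R}=\omega_1\le\mathfrak p$, and we are done. So assume that $A$ is tame. The next lemma is a Mycielski-type construction.

**Lemma 11.** There are consecutive intervals $J_n=[N_n,N_{n+1})$ and elements $X_B\le A$, for $B\in[\omega]^\omega$, such that:

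- (a) $\delta(X_B)\cap J_n=\emptyset$ whenever $n\notin B$;
- (b) if $B_1\cap\dots\cap B_k$ is infinite, then $X_{B_1},\dots,X_{B_k}$ have a lower bound.

*Proof.* We define conditions $p_s$ for finite $s\subseteq\omega$, keeping the family chosen so far centered. Put $p_\emptyset=(0,A)$ and $N_0=N(p_\emptyset)$. At stage $n$ we define $p_s$ for all $s$ with maximum $n$.

*Skipping.* For each $s\subseteq n$, choose $V\in[p_s]$ with $\delta(V)\cap[N(p_s),N_n)=\emptyset$. Fix $l>\max\{N_n,n_{p_s}\}$. By (N1), choose $V'\in[r_l(V),W_{p_s}]$ that is $\preceq$ all the current tops. Provisionally put $p_{s\cup\{n\}}=(l,V')$. By Lemma 10(a), $\delta(X)$ misses $[N(p_s),N_n)$ for every $X\in[p_{s\cup\{n\}}]$.

*Linking.* Go through all tuples $\bar s=(s_1,\dots,s_k)$, $k\ge2$, of distinct sets with maximum $n$. We strengthen the conditions $p_{s_i}$ and choose $d_{\bar s}$ so that
$$((p_{s_1},\dots,p_{s_k}),d_{\bar s})\in\mathcal L_k.$$
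If the $s_i$ have a largest common element $n'<n$ and the sets $s'_i=s_i\cap(n'+1)$ are distinct, let $d=d_{\bar s'}$. Otherwise let $d=\emptyset$. Shrink the top of $p_{s_1}$ to be $\preceq$ all the current tops. By (L2) or (L4), the tuple paired with $d$ belongs to $\mathcal L_k$. Apply (L3) to get stronger conditions and a successor $d_{\bar s}$ of $d$. The whole family remains centered, and (L2) preserves the earlier links.

Finally, choose $N_{n+1}>N_n$ above all the numbers $N(p_s)$ with $\max s=n$.

Let $X_B$ be the limit of the stems of the conditions $p_{B\cap n}$. It lies in every $[p_{B\cap n}]$.

If $n\notin B$ and $n'$ is the next element of $B$, then $J_n\subseteq[N(p_{B\cap n}),N_{n'})$. This gives (a).

For (b), we may assume that the $B_i$ are distinct and $k\ge2$. As $n$ runs through the large elements of $\bigcap B_i$, the nodes $d_{\bar s}$ with $s_i=B_i\cap(n+1)$ form an increasing chain. By (L1), its limit is below every $X_{B_i}$. ∎

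For $V\le A$, let $C(V)=\{n:\delta(V)\cap J_n\ne\emptyset\}$. This set is infinite, and $V\le X_B$ implies $C(V)\subseteq B$. So the converse of Lemma 11(b) also holds, which proves the dichotomy in Theorem A.

By [MS], there is a tower $(B_\alpha)_{\alpha<\mathfrak p}$ in $[\omega]^\omega$. The family $\{X_{B_\alpha}:\alpha<\mathfrak p\}$ is centered. Suppose it has a $\le^*$-lower bound $Y$, which we may take below $A$.

In case (a), $T(Y)$ is countable, so one $c\in T(Y)$ satisfies $[c,Y]\subseteq[c,X_{B_\alpha}]$ for cofinally many $\alpha$. For any $V\in[c,Y]$, the set $C(V)$ is then a pseudointersection of the tower.

In case (b), $\delta(Y)\subseteq^*\delta(X_{B_\alpha})$ for every $\alpha$. Otherwise the projection property would give $Z\le Y$ with $\delta(Z)$ disjoint from $\delta(X_{B_\alpha})$, and $Z$ would be incompatible with $X_{B_\alpha}$. So $C(Y)$ is a pseudointersection of the tower.

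Both cases are contradictory. Hence $\mathfrak p_{\mathcal R}\le\mathfrak p$. ∎
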